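\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{mtheorem}{Theorem}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjD}{Conjecture D}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{mremark}{Remark}
\newtheorem{example}[lem]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\F{\mathbb{F}}
\def\cO{\mathcal{O}}\def\cH{\mathcal{H}}\def\fm{\mathfrak{m}}
\def\ord{\operatorname{ord}}\def\Frob{\operatorname{Frob}}
\def\Hom{\operatorname{Hom}}\def\tor{\mathrm{tor}}\def\fin{\mathrm{fin}}
\def\ba{\boldsymbol{\alpha}}

\begin{document}

\title{Periods of quaternionic Shimura varieties at Eisenstein primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
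Ichino and Prasanna conjectured an integral factorization of the Petersson norms of the Jacquet--Langlands transfers of a Hilbert modular form, and deduced it from a conjecture on theta lifts. We disprove both conjectures: at every prime $\ell\ge5$ they fail for infinitely many elliptic newforms of weight two. For weight two and squarefree level we give a corrected formula, in which the product of local factors is replaced by its least common multiple over the Galois-stable lattices. We prove it at primes $\ell\ge5$ not dividing the level, assuming in the Eisenstein case that no prime factor of the level is $1$ modulo $\ell$.
\end{abstract}

\maketitle

\section*{Introduction}

The Petersson norms of a Hilbert modular form and of its transfers to quaternion algebras satisfy multiplicative relations modulo $\overline{\Q}^\times$. These were predicted by Shimura, and proved by Harris \cite{Har} under a local hypothesis. Ichino and Prasanna \cite{IP} proposed that the relations hold integrally. In this paper we show that they do not, and we find the correct relations for a large class of elliptic modular forms of weight two.

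We first recall the conjectures. Let $\Pi$ be the automorphic representation of a Hilbert newform, and $\Sigma_\Pi$ the set of places where it is discrete series. Let $B$ be a quaternion algebra whose ramification set $\Sigma_B$ lies in $\Sigma_\Pi$. Then \cite{IP} defines an invariant $q_B(\Pi)\in\C^\times/R^\times$, the Petersson norm of an integrally normalized eigenform on $B^\times$. Here $R=\overline{\Z}[1/N(\Pi)]$ for an explicit integer $N(\Pi)$. For a newform of weight two and level $N$ over $\Q$, one has $N(\Pi)=4N$. In particular, Eisenstein primes are not inverted. For the split algebra, $q_B(\Pi)$ is the completed adjoint $L$-value $\Lambda(\Pi)$.

\begin{conjA}[\cite{IP}]
There are $c_v(\Pi)\in\C^\times/R^\times$ for $v\in\Sigma_\Pi$, lying in $R$ when $v$ is finite, such that $\Lambda(\Pi)/q_B(\Pi)=\prod_{v\in\Sigma_B}c_v(\Pi)$ for all $B$.
\end{conjA}

Assume that the conductor of $\Pi$ is prime to $2$ and to the different. For $\ell\nmid N(\Pi)$ and algebras $B_1\ne B_2$, Ichino and Prasanna construct a theta lift that carries the normalized eigenform on $B_1\cdot B_2$ to a multiple $\ba(B_1,B_2)$ of the product of those on $B_1$ and $B_2$.

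\begin{conjD}[\cite{IP}]
If $B_1$ and $B_2$ are not both ramified at any infinite place, then $\ba(B_1,B_2)$ is a nonzero algebraic number, integral above $\ell$. If $\Sigma_{B_1}\cap\Sigma_{B_2}=\varnothing$, it is a unit above $\ell$.
\end{conjD}

The main theorem of \cite{IP} is that Conjecture D implies Conjecture A. Write $q_\Sigma$ for $q_B(\Pi)$ when $\Sigma_B=\Sigma$. For disjoint sets $\Sigma_1,\Sigma_2$ of even cardinality put
\[
\Delta(\Sigma_1,\Sigma_2)=\frac{q_\varnothing\; q_{\Sigma_1\cup\Sigma_2}}{q_{\Sigma_1}\;q_{\Sigma_2}}.
\]
Conjecture A implies that this is a unit of $R$. By the Rallis inner product formula \cite[\S7.2]{IP}, it equals $|\ba(B_1,B_2)|^2$ up to a unit above $\ell$. So Conjecture D also implies that it is a unit above $\ell$.

The closest earlier results are the following.
\begin{enumerate}
\item Ribet and Takahashi \cite{RT,Ta} compared the degrees of the parametrizations of an elliptic curve by different Shimura curves. Away from Eisenstein primes, this expresses ratios of Petersson norms through Tamagawa numbers \cite[\S2.2.1]{Pr}. The comparison has been extended by Kim--Ota \cite{KO}, B\"ockle--Khare--Manning \cite{BKM} and Moakher \cite{Mo}, always for irreducible residual representations.
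\item For elliptic modular forms of higher weight, Prasanna \cite{Pr} proved the integrality of such ratios outside an explicit set of primes.
\item At Eisenstein primes the Ribet--Takahashi formula has an error term. Bounds for it are given by Pasten \cite{Pa}.
\end{enumerate}

\begin{mtheorem}\label{thm:false}
Let $\ell\ge5$ be a prime, and let $p,p',r,r'$ be distinct odd primes with
\[
p,p'\not\equiv0,1\pmod\ell,\qquad r,r'\equiv-1\pmod\ell.
\]
There are a newform of weight two on $\Gamma_0(pp'rr')$ and a prime $\lambda\mid\ell$ of its Hecke field such that $\Delta(\{p,p'\},\{r,r'\})$ is algebraic and has valuation at least $2$ at $\lambda$. Consequently Conjectures A and D are both false.
\end{mtheorem}

Thus no fixed finite set of primes can be inverted to rescue the conjectures. All four algebras in the theorem are indefinite, so the failure concerns only the norms of holomorphic differentials on Shimura curves.

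Theorem \ref{thm:false} comes from an exact formula. Let $f=\sum a_nq^n$ be a newform of weight two on $\Gamma_0(N)$, with $N$ squarefree. Let $\lambda$ be a prime of its Hecke field above $\ell\nmid6N$, and $\ord$ the normalized valuation at $\lambda$. For each Galois-stable lattice $L$ in the $\lambda$-adic representation of $f$, we define in \S\ref{ss:lattices} numbers $c_v(L)$ for $v\in\Sigma_\Pi$. If $L$ is the Tate module of an elliptic curve $E$, then $c_p(L)$ is the valuation of the order of the geometric component group at $p$. In that case $c_\infty(L)$ is the valuation of $(2\pi i)^{-2}\int_{E(\C)}\omega\wedge\bar\omega$, for a N\'eron differential $\omega$.

If $\infty\in\Sigma$, let $e(\Sigma)$ be the largest integer $e$ such that the primitive eigenfunction on the definite algebra is constant modulo $\lambda^e$. If $\infty\notin\Sigma$, put $e(\Sigma)=0$. At Eisenstein primes we use the hypothesis
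\begin{equation}\tag{H}\label{H}
\text{no prime factor of $N$ is congruent to $1$ modulo $\ell$.}
\end{equation}

\begin{mtheorem}\label{thm:formula}
Suppose that $\lambda$ is not Eisenstein for $f$, or that \eqref{H} holds. Then for every $\Sigma\subseteq\Sigma_\Pi$ of even cardinality,
\[
\ord\frac{\Lambda(\Pi)}{q_\Sigma}\;=\;\max_L\sum_{v\in\Sigma}c_v(L)\;-\;2e(\Sigma).
\]
\end{mtheorem}

The maximum need not be attained at the same lattice for different $\Sigma$, and this is what breaks the factorization. Put $P^\pm=\{p\mid N: a_p=\pm1\}$. We say that Conjecture A holds at $\lambda$ if it holds with $R$ replaced by a valuation ring of $\overline{\Q}$ above $\lambda$.

\begin{mtheorem}\label{thm:when}
\begin{enumerate}
\item If $\lambda$ is not Eisenstein, then Conjecture A holds at $\lambda$, with $\ord c_v(\Pi)=c_v(L)$ for any lattice $L$.
\item Suppose that $\lambda$ is Eisenstein and \eqref{H} holds. Then Conjecture A holds at $\lambda$ if and only if either $|P^+|=1$, or $|P^-|=1$ and $e(\Sigma)=0$ for all $\Sigma$.
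\end{enumerate}
\end{mtheorem}

Part (i) is essentially the theorem of Ribet and Takahashi. We include it because it shows that, for these forms and $\ell\nmid 6N$, Eisenstein primes are the only obstruction.

The failure does not depend on \eqref{H}, and it is typical in a natural family. For $t\in\Z$ consider the curve
\[
E_t:\ y^2+(1-t)xy-ty=x^3-tx^2,
\]
on which $(0,0)$ has order five. Its discriminant is $t^5(t^2-11t-1)$.

\begin{mtheorem}\label{thm:elliptic}
Let $t\not\equiv0,3\pmod5$, and suppose that:
\begin{enumerate}
\item $t$ has at least two prime factors, one of which divides it exactly once;
\item $t^2-11t-1$ has at least two prime factors congruent to $-1$ modulo $5$, one of which divides it exactly once.
\end{enumerate}
Then Conjecture A fails at $5$ for $E_t$, and so does Conjecture D if $t$ is odd. The two conditions hold for a set of density one among the integers $t\not\equiv0,3\pmod 5$.
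\end{mtheorem}

For example, $t=-51$ gives the curve $y^2+52xy+51y=x^3+51x^2$, of conductor $3\cdot17\cdot29\cdot109$. In Example \ref{ex:66} we show that Conjecture A already fails at $5$ for a curve of conductor $66$.

\begin{mremark}
Two questions are left open. We do not know whether Theorem \ref{thm:formula} holds at Eisenstein primes without \eqref{H}. We also do not settle Conjecture A with the Eisenstein primes inverted, beyond the case in Theorem \ref{thm:when}(i).
\end{mremark}

In Section \ref{sec:periods} we express the invariants $q_\Sigma$ in terms of lattices. In Section \ref{sec:reduction} we compare a Shimura curve with a neighbouring definite algebra, following Ribet and Takahashi. In Section \ref{sec:eis} we identify the lattices cut out by enough Shimura curves at an Eisenstein prime. Theorems \ref{thm:false}--\ref{thm:when} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:elliptic} in Section \ref{sec:elliptic}.

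\section{Period invariants in weight two}\label{sec:periods}

\subsection{Notation}
We keep $f$, $N$, $\lambda$ and $\ell$ as above, and take $\Pi$ to be unitary. Let $K\subset\mathbb{R}$ be the Hecke field, $\cO$ the ring of integers of $K_\lambda$, $\varpi\in K$ a uniformizer and $k=\cO/\varpi$. Let $G$ be the absolute Galois group of $\Q$ and $\chi$ the mod $\ell$ cyclotomic character. Frobenius elements are arithmetic.

We extend $\ord$ to a valuation of $\overline{\Q}$, and then to a homomorphism $\C^\times\to\Q$. No statement will depend on these choices. Put
\[
g(\Sigma)=\ord(q_\varnothing/q_\Sigma),
\]
so that $\ord\Delta(\Sigma_1,\Sigma_2)=g(\Sigma_1)+g(\Sigma_2)-g(\Sigma_1\cup\Sigma_2)$.

We identify a divisor of $N$ with its set of prime factors. The letter $D$ denotes a divisor with an even number of prime factors, and $Q$ one with an odd number. The possible ramification sets are then $D$ and $Q\infty=Q\cup\{\infty\}$.

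For $M\mid N/D$, let $X_{D,M}$ be the Shimura curve of discriminant $D$ and Eichler level $M$, so that $X_{1,M}=X_0(M)$. Let $\cH_{D,M}$ be the $\ell$-adic Tate module of its Jacobian, tensored with $\cO$. It carries the perfect Weil pairing $\langle\,,\rangle$.

For $M\mid N/Q$, let $S_{Q,M}$ be the module of $\cO$-valued functions on the class set of an Eichler order of level $M$ in the definite algebra of discriminant $Q$. It carries the pairing
\[
(\phi,\psi)=\sum_x|\Gamma_x|^{-1}\phi(x)\psi(x),
\]
where $\Gamma_x$ is the unit group of the order attached to $x$, modulo $\pm1$. This pairing is perfect because $\ell\ge5$.

These modules have Hecke operators $T_s$ and Atkin--Lehner involutions $w_p$. Put $W_p=w_p$ if $p$ divides the discriminant, and $W_p=-w_p$ if $p\mid M$. Then $W_p$ acts by $a_p(f')$ on the part belonging to a newform $f'$ of level divisible by $p$. On the constant functions in $S_{Q,M}$, it acts by $1$ for $p\mid Q$ and by $-1$ for $p\mid M$.

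\subsection{Lattices}\label{ss:lattices}
Let $V_0$ be the $f$-eigenspace of $H_1(X_0(N)(\C),K)$, and let $V=V_0\otimes_KK_\lambda$. This is an irreducible two-dimensional representation of $G$. By a \emph{lattice} we mean a $G$-stable $\cO$-lattice in $V$.

For $p\mid N$, inertia at $p$ acts unipotently on $V$ and fixes exactly one line, the \emph{toric line}. The element $\Frob_p$ acts by $pa_p$ on this line and by $a_p$ on the quotient. Let $c_p(L)$ be the largest $c$ such that $L/\varpi^cL$ is unramified at $p$.

A lattice $L$ is the Tate module of an $\ell$-divisible group over $\Z_\ell$. Let $\omega(L)$ be the cotangent space of the Cartier dual of this group. It is an $\cO$-lattice in $K_\lambda\omega_f$, where $\omega_f=2\pi if(\tau)d\tau$. Since $\ell>2$, Raynaud's theorem \cite[\S3.3]{Ra} shows that a saturated inclusion of Tate modules comes from a closed immersion of $\ell$-divisible groups. It therefore induces a saturated inclusion of these cotangent spaces.

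Choose a generator $\omega\in K\omega_f$ of $\omega(L)$ and a basis $\gamma_1,\gamma_2\in V_0$ of $L$. View $\omega$ in $V_0\otimes_K\C$ by Poincar\'e duality, and define
\[
(2\pi i)^{-2}\,\omega\wedge\bar\omega=\Omega(L)\,\gamma_1\wedge\gamma_2,\qquad c_\infty(L)=\ord\Omega(L).
\]
The numbers $c_v(L)$ depend only on the homothety class of $L$. The class of $\Omega(L)$ modulo $K^\times$ does not depend on $L$.

\begin{lem}\label{lem:neighbours}
Let $L\subset L'$ be lattices with $L'/L\simeq k$.
\begin{enumerate}
\item If $\varpi L'/\varpi L\subset L/\varpi L$ is the reduction of the toric line at $p$, then $c_p(L')=c_p(L)+1$. Otherwise $c_p(L')=c_p(L)-1$.
\item If $G$ acts trivially on $L'/L$, then $c_\infty(L')=c_\infty(L)-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a basis $u_1,u_2$ of $L$ with $u_1$ in the toric line, such that $L'$ is obtained by dividing one of the two vectors by $\varpi$. A generator $\sigma$ of tame inertia satisfies $(\sigma-1)u_2\in\varpi^{c_p(L)}\cO^\times u_1$. This gives (i).

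In (ii) the isogeny of $\ell$-divisible groups has \'etale kernel $k$. Its dual has multiplicative kernel, so $\omega(L)=\varpi\,\omega(L')$. In passing to $L'$, we thus divide $\omega\wedge\bar\omega$ by $\varpi^2$ and $\gamma_1\wedge\gamma_2$ by $\varpi$.
\end{proof}

\subsection{The invariants $q_\Sigma$}
We now specialize the definition in \cite[\S\S1.4, 6.1.2]{IP}. The equalities below hold up to units above $\ell$. In the definite case,
\[
q_{Q\infty}=(\phi_Q,\phi_Q),
\]
where $\phi_Q\in S_{Q,N/Q}$ is the $f$-eigenfunction, chosen $K$-valued and primitive above $\ell$. If $e(Q\infty)>0$, then $\phi_Q$ has the eigenvalues of the constant function modulo $\varpi$. Hence
\begin{equation}\label{eq:e}
e(Q\infty)=0\quad\text{unless $\lambda$ is Eisenstein and $Q=P^+$.}
\end{equation}

In the indefinite case, $X_{D,N/D}$ has a smooth model over $\Z_{(\ell)}$, and its elliptic points have order prime to $\ell$. The Kodaira--Spencer map identifies integral cusp forms of weight two with regular differentials on this model. Thus
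\[
q_D=(2\pi i)^{-2}\int_{X_{D,N/D}(\C)}\omega_D\wedge\bar\omega_D,
\]
where $\omega_D$ is the $f$-eigendifferential, chosen $K$-rational and primitive above $\ell$. The power of $2\pi i$ is common to all $D$ and is the one for which $q_\varnothing=\Lambda(\Pi)$, as in \cite[Remark 3]{IP}. It cancels in every $\Delta(\Sigma_1,\Sigma_2)$.

By the Jacquet--Langlands correspondence and Faltings' isogeny theorem \cite{Fa}, there is a Hecke-equivariant homomorphism over $\Q$ from the Jacobian of $X_{D,N/D}$ to $J_0(N)$ that is an isomorphism on rational $f$-eigenspaces. It is compatible with the Betti, de Rham and $\ell$-adic realizations. The $f$-eigenspace of $\cH_{D,N/D}$ is thereby identified with a lattice $L(D)\subset V$.

This eigenspace is saturated in $\cH_{D,N/D}$, so $\omega_D$ generates $\omega(L(D))$. If $\gamma_1,\gamma_2$ is a basis of $L(D)$, we obtain
\begin{equation}\label{eq:qD}
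q_D\in K^\times\Omega(L(D)),\qquad \ord q_D=c_\infty(L(D))+\ord\langle\gamma_1,\gamma_2\rangle,
\end{equation}
with the pairing taken on $X_{D,N/D}$. In particular every $\Delta(\Sigma_1,\Sigma_2)$ is algebraic.

\section{Bad reduction and neighbouring periods}\label{sec:reduction}

\subsection{Recollections}
Let $\cH=\cH_{D,M}$ and $p\mid DM$. We use the following standard description of the reduction at $p$. It is due to Grothendieck, Deligne--Rapoport, Cherednik--Drinfeld, Ribet and Buzzard; see \cite[\S\S2--4]{Ri3}, \cite{Bu}, \cite{He} and the appendix of \cite{Y1}.

\smallskip\noindent
(R1) The Jacobian is semistable at $p$. The inertia invariants $\cH^\fin$ contain the toric part $\cH^\tor$. These submodules are saturated, and each is the annihilator of the other under the Weil pairing. Put $Y=\cH/\cH^\fin$, so that $\cH^\tor\simeq\Hom(Y,\cO)$. For a generator $\sigma$ of tame inertia, $\sigma-1$ is a unit times the composite
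\[
\cH\to Y\to\Hom(Y,\cO)\simeq\cH^\tor,
\]
whose middle arrow is the monodromy pairing. The element $\Frob_p$ acts by $W_p$ on $Y$ and by $pW_p$ on $\cH^\tor$.

\smallskip\noindent
(R2) If $p\mid M$, then $Y$ is the orthogonal complement of the constants in $S_{Dp,M/p}$. If $p\mid D$, then $\cH^\fin=\cH^\tor$ and $Y$ is the $p$-new sublattice of $S_{D/p,Mp}$. In both cases $Y$ is saturated and the monodromy pairing is the restriction of $(\,,)$. These identifications respect the operators $T_s$ and $W_s$, and pullback by the degeneracy maps at primes other than $p$.

\smallskip\noindent
(R3) If $p\mid M$, then restriction to the two components of the special fibre gives
\[
\cH^\fin/\cH^\tor\simeq\cH_{D,M/p}\oplus\cH_{D,M/p}.
\]
This isomorphism respects $\Frob_p$ and the operators at other primes, and $w_p$ interchanges the summands. The pullbacks $\alpha^*,\beta^*:\cH_{D,M/p}\to\cH^\fin$ by the degeneracy maps at $p$ induce $x\mapsto(x,Fx)$ and $x\mapsto(Fx,x)$, where $F=p\Frob_p^{-1}$.

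\subsection{The comparison}
The next lemma is the computation of Ribet and Takahashi \cite{RT,Ta}, stated for a general Hecke field and with the periods retained.

\begin{lem}\label{lem:ij}
Let $p\mid N$, $\cH=\cH_{D,N/D}$ and $L=L(D)$. Put $Q=Dp$ if $p\nmid D$, and $Q=D/p$ if $p\mid D$. Define $i,j\ge0$ by the conditions that $(\phi_Q,Y)=\varpi^i\cO$ and that the image of $L$ in $Y$ is $\varpi^j\cO\phi_Q$. Then:
\begin{enumerate}
\item $c_p(L)=i+j$ and $g(Q\infty)-g(D)=c_\infty(L)+j-i$.
\item If $p\nmid D$, then $i=e(Q\infty)$.
\item Suppose that $p\not\equiv1\pmod\ell$, and that $L$ lies in a summand of $\cH$, cut out by an idempotent in the operators $T_s$ and $W_s$, on which $\cH^\fin=\cH^\tor$. Then $j=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a basis $\gamma_1,\gamma_2$ of $L$ such that $\gamma_1$ spans the toric line and $\gamma_2$ maps to $\varpi^j\phi_Q$. Then $\gamma_1$ is a primitive $f$-eigenvector in $\cH^\tor=\Hom(Y,\cO)$. Up to a unit, the functional $(\phi_Q,\cdot)$ is therefore $\varpi^i\gamma_1$. By (R1), and again up to units,
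\[
(\sigma-1)\gamma_2=\varpi^{i+j}\gamma_1,\qquad\langle\gamma_1,\gamma_2\rangle=\varpi^{j-i}(\phi_Q,\phi_Q).
\]
Together with \eqref{eq:qD}, this proves (i).

If $p\nmid D$, then (R2) identifies $\Hom(Y,\cO)$ with the quotient of $S_{Q,N/Q}$ by the constants. This gives (ii).

In (iii), suppose that $j>0$. Then the plane $L/\varpi L\subset\cH/\varpi$ lies in $\cH^\fin/\varpi$, and hence in $\cH^\tor/\varpi$. So $\Frob_p$ acts on it by the scalar $pa_p$. But $a_p$ is also an eigenvalue of $\Frob_p$ on $L$, which forces $p\equiv1\pmod\ell$.
\end{proof}

\begin{prop}\label{prop:edges}
Let $p\mid N$ and $L=L(D)$.
\begin{enumerate}
\item If $p\nmid D$, then $g(Dp\infty)-g(D)=c_\infty(L)+c_p(L)-2e(Dp\infty)$.
\item If $p\mid D$, and either $p\not\equiv1\pmod\ell$ or $c_p(L)=0$, then $g((D/p)\infty)-g(D)=c_\infty(L)-c_p(L)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from Lemma \ref{lem:ij}(i) and (ii). In (ii) we have $j=0$, either by Lemma \ref{lem:ij}(iii) and (R2), or because $j\le c_p(L)$.
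\end{proof}

\section{Lattices at Eisenstein primes}\label{sec:eis}

In this section $\lambda$ is Eisenstein.

\subsection{The chain of lattices}\label{ss:chain}
The semisimplified reduction of $V$ is $1\oplus\chi$ \cite[Proposition 2.1]{Y1}. Since $V$ is irreducible and $\chi\ne1$, the homothety classes of lattices form a finite segment in the tree of $\mathrm{PGL}_2(K_\lambda)$. Its two ends have nonsplit reduction (cf.\ \cite[Proposition 2.1]{Ri1}). We choose representatives
\[
L_0\subset L_1\subset\dots\subset L_n,\qquad n\ge1,
\]
such that each $L_{m+1}/L_m$ is the trivial module $k$. The reduction $L_m/\varpi$ contains a line with trivial action if and only if $m<n$. It contains a line with character $\chi$ if and only if $m>0$. By Lemma \ref{lem:neighbours},
\begin{equation}\label{eq:cinf}
c_\infty(L_m)=c_\infty(L_0)-m.
\end{equation}

Put $\theta_+=\chi$ and $\theta_-=1$. For the rest of the section we assume \eqref{H}.

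\begin{lem}\label{lem:signs}
Let $p\in P^\eta$, with $\eta=\pm$.
\begin{enumerate}
\item In $k$ we have $\theta_\eta(\Frob_p)=pa_p$ and $\theta_{-\eta}(\Frob_p)=a_p$, and these values are distinct.
\item $c_p(L_m)=c_p(L_0)-a_pm$.
\item Some $r\in P^-$ has $c_r(L_0)=0$, and some $s\in P^+$ has $c_s(L_n)=0$. In particular $P^+$ and $P^-$ are both nonempty.
\end{enumerate}
\end{lem}

\begin{proof}
The eigenvalues of $\Frob_p$ give $\{pa_p,a_p\}=\{1,p\}$ in $k$. So $a_p=-1$ forces $p\equiv-1\pmod\ell$, and (i) follows from \eqref{H}. By (i), the trivial line in $L_m/\varpi$ is toric at $p$ exactly when $a_p=-1$. Thus (ii) follows from Lemma \ref{lem:neighbours}.

For (iii), by (ii) and the inequality $c_p\ge0$, it is enough to show that each of $L_0/\varpi$ and $L_n/\varpi$ is ramified at some prime dividing $N$. Both are nonsplit and finite flat at $\ell$. We use the standard argument (cf.\ \cite{Ma}).

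The class of $L_n/\varpi$ lies in $\Q^\times\otimes k$. Its valuation at $\ell$ vanishes by flatness. As the class is nonzero, it has nonzero valuation at some prime dividing $N$.

The extension $L_0/\varpi$ splits at $\ell$, by the connected--\'etale sequence. If it were also unramified at $N$, the $\chi^{-1}$-part of the $\ell$-class group of $\Q(\mu_\ell)$ would be nonzero. This contradicts Herbrand's theorem, since $B_2=1/6$.
\end{proof}

Let $\bar\cH_{D,M}$ be the summand of $\cH_{D,M}/\varpi$ on which $W_p=a_p$ for all $p\mid DM$, and on which $T_s-1-s$ is nilpotent for all primes $s\nmid N\ell$. Note that $L(D)/\varpi\subset\bar\cH_{D,N/D}$.

\begin{lem}\label{lem:base}
Every Jordan--H\"older constituent of $\bar\cH_{D,M}$ is $1$ or $\chi$. If $DM\subseteq P^+$ or $DM\subseteq P^-$, then $\bar\cH_{D,M}=0$.
\end{lem}

\begin{proof}
The module $\bar\cH_{D,M}$ is the reduction of a summand of $\cH_{D,M}$. After extending scalars, this summand is a lattice in a sum of representations of newforms $f'$. Each $f'$ has level dividing $DM$, is Eisenstein, and satisfies $a_p(f')=a_p$ at the primes dividing its level. This gives the first claim. The second follows from Lemma \ref{lem:signs}(iii) applied to $f'$.
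\end{proof}

\subsection{Injectivity of degeneracy maps}
For a prime $s\mid N$ put $A_s=\alpha^*-a_s\beta^*$, where $\alpha,\beta$ are the degeneracy maps at $s$. We need two cases of Ihara's lemma in which the Atkin--Lehner signs rule out an Eisenstein kernel.

\begin{lem}\label{lem:ihara-def}
Let $s\mid N$ be a prime not dividing $QM$, and suppose that $Qs$ has a prime factor in $P^-$. Let $\psi\in S_{Q,M}/\varpi$ satisfy $W_p\psi=a_p\psi$ for all $p\mid Q$. If $A_s\psi=0$, then $\psi=0$.
\end{lem}

\begin{proof}
View $\psi$ as a function on the adelic group. The relation $\alpha^*\psi=\pm\beta^*\psi$ makes it invariant under two adjacent maximal compact subgroups of $\mathrm{GL}_2(\Q_s)$, and hence under $\mathrm{SL}_2(\Q_s)$. By strong approximation it factors through the reduced norm, so it is constant. Then $(1-a_p)\psi=0$ for every $p\mid Qs$, and one of these $a_p$ is $-1$.
\end{proof}

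Call $D$ \emph{pure of sign} $+$ if $D\subseteq P^+$; this includes $D=1$. Call it \emph{pure of sign} $-$ if $1\ne D\subseteq P^-$. Suppose that $D$ is pure of sign $\eta$ and that $s\in P^{-\eta}$. Then $Ds$ has a prime factor in $P^-$. So does $(D/p)s$ for every $p\mid D$, because $D$ has an even number of prime factors.

\begin{lem}\label{lem:ihara}
Let $D$ be pure of sign $\eta$, and let $s\in P^{-\eta}$ with $s\nmid M$. Then $A_s$ is injective on $\bar\cH_{D,M}$.
\end{lem}

\begin{proof}
If $D=1$, then $A_s=\alpha^*+\beta^*$. Ribet \cite{Ri2} showed that the kernel of $(\alpha^*,\beta^*):J_0(M)^2\to J_0(Ms)$ consists of pairs $(x,-x)$. Since $\ell$ is odd, the claim follows.

Now let $D\ne1$, and let $Z$ be the kernel. It is stable under $G$. By (R3) at $s$, we have $F=a_s$ on $Z$, so $\Frob_s$ acts on $Z$ by $sa_s$. By Lemmas \ref{lem:signs}(i) and \ref{lem:base}, every constituent of $Z$ is $\theta_{-\eta}$.

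Next choose $p\mid D$, and apply (R2) at $p$. The image of $Z$ in $Y/\varpi\subset S_{D/p,Mp}/\varpi$ is killed by $A_s$, so it vanishes by Lemma \ref{lem:ihara-def}. Hence $Z\subset\cH^\tor/\varpi$, and $\Frob_p$ acts on $Z$ by $pa_p$. So every constituent of $Z$ is $\theta_\eta$. Therefore $Z=0$.
\end{proof}

\subsection{The lattice of a pure discriminant}
The next proof removes primes from the level one at a time, in the manner of Mazur's principle \cite[\S6]{Ri3}. For $D=1$ the conclusion is a special case of Vatsal's theorem on multiplicative subgroups of $J_0(N)$ \cite{Va}.

\begin{prop}\label{prop:pure}
If $D$ is pure of sign $+$, then $L(D)$ is homothetic to $L_0$. If $D$ is pure of sign $-$, then $L(D)$ is homothetic to $L_n$.
\end{prop}

\begin{proof}
Let $\eta$ be the sign of $D$. By \S\ref{ss:chain}, it suffices to show that for every $M\mid N/D$, a vector $x\in\bar\cH_{D,M}$ on which $G$ acts through $\theta_\eta$ is zero. We use induction on the number of prime factors of $M$ in $P^{-\eta}$. If there are none, Lemma \ref{lem:base} applies.

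Otherwise choose $s\mid M$ in $P^{-\eta}$, and apply (R1)--(R3) at $s$. The vector $x$ is fixed by inertia, and $\Frob_sx=a_sx$ by Lemma \ref{lem:signs}(i). By (R1), the image of $x$ in $Y/\varpi$ lies in the radical of the monodromy pairing. By (R2), this image is a constant function in $S_{Ds,M/s}/\varpi$. Some $p\mid Ds$ has $a_p=-1$, whereas $W_p$ fixes the constants. So the image is zero, and $x\in\cH^\fin/\varpi$.

Since $w_sx=-a_sx$, the image of $x$ under (R3) has the form $(x_1,-a_sx_1)$. Here $x_1\in\bar\cH_{D,M/s}$ and $\Frob_sx_1=a_sx_1$. Thus $Fx_1=sa_sx_1$, and $A_sx_1$ has image
\[
\bigl((1-a_sF)x_1,\ (F-a_s)x_1\bigr)=(1-s)\,(x_1,-a_sx_1).
\]
By \eqref{H} we may put $x'=(1-s)^{-1}x_1$. Then $x-A_sx'$ lies in $\cH^\tor/\varpi$, and $W_s$ acts on it by $a_s$. So $\Frob_s$ acts on it by $sa_s$. But $\Frob_s$ acts by $a_s$ on both $x$ and $A_sx'$. Hence $x=A_sx'$.

The map $A_s$ is $G$-equivariant, and it is injective by Lemma \ref{lem:ihara}. So $G$ acts on $x'$ through $\theta_\eta$. By induction $x'=0$, and therefore $x=0$.
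\end{proof}

\section{The period formula}\label{sec:proofs}

\subsection{Non-Eisenstein primes}
Suppose that $\lambda$ is not Eisenstein. Then all lattices are homothetic to a single lattice $L$, and every $e(\Sigma)$ vanishes by \eqref{eq:e}. Put
\[
y(\Sigma)=g(\Sigma)-\sum_{v\in\Sigma}c_v(L).
\]
Some $p_0\mid N$ has $c_{p_0}(L)=0$. Otherwise Ribet's level-lowering theorem \cite[Theorem 1.1]{Ri3} would produce a cusp form of weight two and level one. Proposition \ref{prop:edges} gives
\[
y(Dp\infty)=y(D)\quad(p\nmid D),\qquad y((D/p_0)\infty)=y(D)\quad(p_0\mid D).
\]

We show by induction on the number of prime factors that $y(D)=0$. This is clear for $D=1$. Let $D\ne1$, and choose $p\mid D$ with $p\ne p_0$. If $p_0\nmid D$, then $y(D)=y(Dp_0\infty)=y(Dp_0/p)$, so we may assume that $p_0\mid D$. In that case
\[
y(D)=y((D/p_0)\infty)=y(D/(p_0p))=0.
\]
Every ramification set containing $\infty$ has the form $Dp\infty$, so $y$ vanishes identically. This proves Theorem \ref{thm:formula} in the non-Eisenstein case.

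By \eqref{eq:qD}, the ratio $q_\varnothing/q_\Sigma$ lies in $K^\times\Omega(L)$ if $\infty\in\Sigma$, and in $K^\times$ otherwise. So Conjecture A holds at $\lambda$ with $c_p(\Pi)=\varpi^{c_p(L)}$ and $c_\infty(\Pi)=\Omega(L)$. This proves Theorem \ref{thm:when}(i).

\subsection{Eisenstein primes}
Suppose that $\lambda$ is Eisenstein and \eqref{H} holds. Put $\Sigma^+=P^+\cup\{\infty\}$ and
\[
h(\Sigma)=|\Sigma\cap\Sigma^+|-|\Sigma\cap P^-|,\qquad y(\Sigma)=g(\Sigma)-\sum_{v\in\Sigma}c_v(L_0).
\]
The integer $h(\Sigma)$ is even. By \eqref{eq:cinf} and Lemma \ref{lem:signs}(ii),
\begin{equation}\label{eq:linear}
\sum_{v\in\Sigma}c_v(L_m)=\sum_{v\in\Sigma}c_v(L_0)-m\,h(\Sigma).
\end{equation}
So Theorem \ref{thm:formula} is equivalent to
\begin{equation}\label{eq:y}
y(\Sigma)=n\max(-h(\Sigma),0)-2e(\Sigma).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:formula} in the Eisenstein case]
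Let $m(D)$ be the index for which $L(D)$ is homothetic to $L_{m(D)}$. Proposition \ref{prop:edges}, together with \eqref{eq:e} and the formulas for $c_v(L_m)$, gives four relations:
\begin{align}
y(Dp\infty)&=y(D)&&(p\in P^-,\ p\nmid D),\label{eq:a}\\
y((D/p)\infty)&=y(D)&&(p\in P^+,\ p\mid D),\label{eq:b}\\
y(Dp\infty)&=y(D)-2m(D)-2e(Dp\infty)&&(p\in P^+,\ p\nmid D),\label{eq:c}\\
y((D/p)\infty)&=y(D)-2m(D)&&(p\in P^-,\ p\mid D).\label{eq:d}
\end{align}

We first show that $y(\Sigma)$ depends only on $h(\Sigma)$. Let $\Sigma^\flat$ be the symmetric difference of $\Sigma$ and $P^-$. Then $|\Sigma^\flat|=h(\Sigma)+|P^-|$. Relations \eqref{eq:a} and \eqref{eq:b} say that $y$ is unchanged when a prime in $\Sigma^\flat$ is exchanged with $\infty\notin\Sigma^\flat$. The transpositions $(p\ \infty)$ generate the symmetric group of $\Sigma_\Pi$, which acts transitively on the subsets of a given size. This proves the claim. Write $y(\Sigma)=u(h(\Sigma))$, so that $u(0)=y(\varnothing)=0$.

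Let $h$ be even with $0\le h\le|P^+|-1$. Choose $D\subseteq P^+$ with $h$ prime factors, and a prime $p\in P^+$ not dividing $D$. Proposition \ref{prop:pure} gives $m(D)=0$, so \eqref{eq:c} gives
\[
u(h+2)=u(h)-2e(Dp\infty).
\]
By \eqref{eq:e}, the last term vanishes unless $Dp\infty=\Sigma^+$. This is the only set on which the function $h$ takes the value $|P^+|+1$. So \eqref{eq:y} holds whenever $h(\Sigma)\ge0$.

Now let $h$ be even with $-|P^-|\le h<0$. Choose $D\subseteq P^-$ with $-h$ prime factors. Proposition \ref{prop:pure} gives $m(D)=n$, so \eqref{eq:d} gives $u(h)=u(h+2)+2n$. Hence $u(h)=-nh$, which proves \eqref{eq:y} in the remaining cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:when}(ii)]
If $g(\Sigma)=\sum_{v\in\Sigma}c_v(L)$ for all $\Sigma$ and one fixed lattice $L$, then Conjecture A holds at $\lambda$, as in the non-Eisenstein case. By Lemma \ref{lem:signs}(iii), there are three cases to consider.

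Suppose first that there are distinct $p,p'\in P^+$ and distinct $r,r'\in P^-$. The function $h$ takes the values $2$, $-2$ and $0$ on $pp'$, $rr'$ and $pp'rr'$. So \eqref{eq:y} gives
\begin{equation}\label{eq:defect}
\ord\Delta(\{p,p'\},\{r,r'\})=2n>0,
\end{equation}
and the conjecture fails.

Suppose next that $P^+=\{p\}$. Then $c_p(L_0)=n$ by Lemma \ref{lem:signs}, and $L(1)$ is homothetic to $L_0$. By (R3) and Lemma \ref{lem:base}, we have $\cH^\fin=\cH^\tor$ at $p$ on the summand of $\cH_{1,N}$ that lifts $\bar\cH_{1,N}$. Lemma \ref{lem:ij} now gives $j=0$ and $e(p\infty)=n$. The only set with $h(\Sigma)>0$ is $p\infty$, where $h=2$. So $y(\Sigma)=-n\,h(\Sigma)$ for all $\Sigma$. By \eqref{eq:linear}, the conjecture holds with the lattice $L_n$.

Finally suppose that $|P^-|=1$ and $|P^+|\ge2$. Then $h\ge0$, so $y=-2e$. If $e$ vanishes identically, the conjecture holds with the lattice $L_0$. Otherwise $|\Sigma^+|$ is even and at least $4$, and $e(\Sigma^+)>0$. Split $\Sigma^+$ into two nonempty even subsets $\Sigma_1$ and $\Sigma_2$. Then $\ord\Delta(\Sigma_1,\Sigma_2)=2e(\Sigma^+)>0$.
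\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}]
Since $r\equiv r'\equiv-1\pmod\ell$, a theorem of Yoo \cite[Theorem 1.3(5)]{Y1} provides a newform of weight two on $\Gamma_0(pp'rr')$ that is Eisenstein at some $\lambda\mid\ell$ and has
\[
a_p=a_{p'}=1,\qquad a_r=a_{r'}=-1.
\]
Hypothesis \eqref{H} holds, so \eqref{eq:defect} applies. We have $\ell\nmid N(\Pi)$, and the level is odd. As explained in the introduction, each of Conjectures A and D would make $\Delta(\{p,p'\},\{r,r'\})$ a unit at $\lambda$.
\end{proof}

\section{Elliptic curves with a point of order five}\label{sec:elliptic}

In this section $\ell=5$ and $t\not\equiv0,3\pmod5$, and $f$ is the newform attached to $E_t$. We do not assume \eqref{H}.

\subsection{The lattices}\label{ss:Et}
Put $d(t)=t^2-11t-1$. It is congruent to $(t-3)^2$ modulo $5$, so $E_t$ has good reduction at $5$. The invariant $c_4$ of $E_t$ is congruent to $1$ modulo $t$ and to $5t^2$ modulo $d(t)$. So $E_t$ is semistable, and $N$ is the product of the primes dividing $t\,d(t)$.

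At a prime $p\mid t$ the reduction is $y^2+xy=x^3$. Thus $a_p=1$, and the point $(0,0)$ reduces to the node. At a prime $r\mid d(t)$ it reduces to a smooth point of order five. Thus $5\mid r-a_r$.

Suppose that $p$ divides $t$ exactly once and that $r$ divides $d(t)$ exactly once. Let $L$ and $L'$ be the Tate modules of $E_t$ and of its quotient by $(0,0)$. The discriminant shows that $c_r(L)=0$ and $c_p(L)=1$. The kernel of the isogeny is not toric at $p$, so $c_p(L')=0$ by Lemma \ref{lem:neighbours}. The reductions of $L$ and $L'$ are therefore ramified, and so nonsplit. In the notation of \S\ref{ss:chain},
\begin{equation}\label{eq:Et}
n=1,\qquad L=L_0,\quad L'=L_1,\qquad (c_p,c_r)(L_0)=(1,0),\quad(c_p,c_r)(L_1)=(0,1).
\end{equation}

\subsection{Proof of Theorem \ref{thm:elliptic}}
Choose $p$ and $r$ as above with $r\equiv-1\pmod5$. Choose a second prime $r'\equiv-1\pmod5$ dividing $d(t)$. Then $a_r=a_{r'}=-1$.

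Let $\fm$ be the maximal ideal of the full Hecke algebra of $J=J_0(N)$ given by $f$ modulo $5$. The constituents of $J[\fm]$ are $1$ and $\chi$. We use two known facts.

\smallskip\noindent
(F1) The trivial character occurs at most once in $J[\fm]$. This is Mazur's argument \cite[II, \S14]{Ma}; see \cite[\S4]{Y3} for squarefree level. The multiplicity is at most $\dim J(\overline{\F}_5)[\fm]$. This group maps injectively to the $\fm$-torsion in the differentials modulo $5$, even after tensoring with $\overline{\F}_5$. The latter space has dimension at most one by the $q$-expansion principle.

\smallskip\noindent
(F2) The group $J[\fm]$ contains a nonzero cuspidal point \cite[Theorem 1.1]{Y2}. Such a point is rational, since $N$ is squarefree.

\smallskip
\emph{Step 1: $L(1)$ is homothetic to $L_0$.} This is known; see \cite{Va,Du}. If $L(1)/5\subset J[\fm]$ had no trivial line, it would not contain the point in (F2). Then the trivial character would occur twice in $J[\fm]$, contrary to (F1).

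\smallskip
\emph{Step 2: $L(rr')$ is homothetic to $L_1$.} Let $Y'\subset S_{r',N/r'}$ be the orthogonal complement of the constants. By (R2), it is the character group of the torus of $J$ at $r'$, tensored with $\Z_5$. The $\fm$-torsion of this torus is dual to $Y'/\fm Y'$, and $\Frob_{r'}$ acts on it by $r'a_{r'}\equiv1$. Since $\chi(\Frob_{r'})=-1$, it has dimension at most one by (F1). So $Y'_\fm$ is a cyclic Hecke module.

Let $Y\subset Y'$ be the $r$-new sublattice. By (R2), this is the module $Y$ attached to $X_{rr',N/rr'}$ at $r$. We claim that $(Y'/Y)_\fm\ne0$. By a theorem of Ribet \cite[Theorem 1.3(3)]{Y1}, there is a newform $f'$ of level $pr'$ that is Eisenstein above $5$, with $a_p(f')=1$ and $a_{r'}(f')=-1$. For each prime $s\mid N/pr'$, the eigenvalues of $U_s$ on its old space are congruent to $1$ and $s$. One of these is congruent to $a_s$. The old space of $f'$ occurs in $(Y'/Y)\otimes\overline{\Q}_5$, so the claim follows.

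Thus $Y_\fm$ is a proper submodule of the cyclic module $Y'_\fm$, and hence $Y_\fm\subset\fm Y'_\fm$. The function $\phi_{r'}$ is an eigenvector for the Hecke operators and their adjoints, with the eigenvalues of $f$. Therefore $(\phi_{r'},Y)\subset5\Z_5$. Lemma \ref{lem:ij}(i) gives $c_r(L(rr'))\ge1$, and Step 2 follows from \eqref{eq:Et}.

\smallskip
\emph{Step 3.} Since $P^+$ has at least two elements and does not contain $r$, \eqref{eq:e} gives $e(p\infty)=e(prr'\infty)=0$. Apply Proposition \ref{prop:edges}(i) at $p$, with $D=1$ and with $D=rr'$. By \eqref{eq:cinf} and \eqref{eq:Et},
\[
\ord\Delta(\{p,\infty\},\{r,r'\})=\bigl(c_\infty(L_0)+c_p(L_0)\bigr)-\bigl(c_\infty(L_1)+c_p(L_1)\bigr)=2.
\]
So Conjecture A fails at $5$. If $t$ is odd, then $N$ is odd, and Conjecture D fails as well.

It remains to check the density. A prime $s\ne5$ divides $t$ exactly once with density $(s-1)/s^2$. For $s\equiv-1\pmod5$, the polynomial $d$ has two simple roots modulo $s$, since its discriminant is $125$. So such a prime divides $d(t)$ exactly once with density $2(s-1)/s^2$. The conditions at finitely many distinct primes are independent of each other and of $t$ modulo $5$. Both series of densities diverge, so almost every $t$ satisfies each condition at two or more primes. \qed

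\subsection{A small example}

\begin{example}\label{ex:66}
Take $t=12$. Then $d(t)=11$, $N=66$ and $a_2=a_3=a_{11}=1$. The relations \eqref{eq:Et} hold with $p=3$ and $r=11$. By \eqref{eq:cinf}, the sum $c_\infty(L)+c_{11}(L)$ is the same for both lattices. Proposition \ref{prop:edges}(i) at $11$, with $D=1$ and $D=6$, therefore gives
\[
\ord\Delta(\{2,3\},\{11,\infty\})=2e(\{2,3,11,\infty\})-2e(\{11,\infty\}).
\]
The last term vanishes by \eqref{eq:e}.

By Eichler's mass and embedding formulas, the definite algebra of discriminant $66$ has mass $5/3$ and four ideal classes, with $|\Gamma_x|=2,2,3,3$. The Atkin--Lehner involutions act transitively on each pair, because $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$ have class number one. The eigenfunction of $f$ is fixed by these involutions and is orthogonal to the constants. It is therefore $(2,2,-3,-3)$, which is constant modulo $5$ but not modulo $25$. Hence
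\[
\ord_5\Delta(\{2,3\},\{11,\infty\})=2,
\]
and Conjecture A fails for this curve. This value agrees with the formula of Theorem \ref{thm:formula}, although $11\equiv1\pmod5$.
\end{example}

\begin{thebibliography}{BKM}

\bibitem[BKM]{BKM} G.~B\"ockle, C.~Khare and J.~Manning, \emph{Wiles defect of Hecke algebras via local-global arguments}, arXiv:2108.09729.

\bibitem[Bu]{Bu} K.~Buzzard, \emph{Integral models of certain Shimura curves}, Duke Math. J. \textbf{87} (1997), 591--612.

\bibitem[Du]{Du} N.~Dummigan, \emph{Rational torsion on optimal curves}, Int. J. Number Theory \textbf{1} (2005), 513--531.

\bibitem[Fa]{Fa} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Ha]{Har} M.~Harris, \emph{$L$-functions of $2\times2$ unitary groups and factorization of periods of Hilbert modular forms}, J. Amer. Math. Soc. \textbf{6} (1993), 637--719.

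\bibitem[He]{He} D.~Helm, \emph{On maps between modular Jacobians and Jacobians of Shimura curves}, Israel J. Math. \textbf{160} (2007), 61--117.

\bibitem[IP]{IP} A.~Ichino and K.~Prasanna, \emph{Periods of quaternionic Shimura varieties. I}, arXiv:1610.00166 (October 2016).

\bibitem[KO]{KO} C.-H.~Kim and K.~Ota, \emph{On the quantitative variation of congruence ideals and integral periods of modular forms}, arXiv:1905.02926.

\bibitem[Ma]{Ma} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem[Mo]{Mo} M.~Moakher, \emph{Quantitative level lowering for weight two Hilbert modular forms}, arXiv:2408.15410.

\bibitem[Pa]{Pa} H.~Pasten, \emph{Shimura curves and the $abc$ conjecture}, arXiv:1705.09251.

\bibitem[Pr]{Pr} K.~Prasanna, \emph{Integrality of a ratio of Petersson norms and level-lowering congruences}, Ann. of Math. \textbf{163} (2006), 901--967.

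\bibitem[Ra]{Ra} M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974), 241--280.

\bibitem[Ri1]{Ri1} K.~Ribet, \emph{A modular construction of unramified $p$-extensions of $\Q(\mu_p)$}, Invent. Math. \textbf{34} (1976), 151--162.

\bibitem[Ri2]{Ri2} K.~Ribet, \emph{Congruence relations between modular forms}, Proc. ICM (Warsaw, 1983), 503--514.

\bibitem[Ri3]{Ri3} K.~Ribet, \emph{On modular representations of $\mathrm{Gal}(\overline{\Q}/\Q)$ arising from modular forms}, Invent. Math. \textbf{100} (1990), 431--476.

\bibitem[RT]{RT} K.~Ribet and S.~Takahashi, \emph{Parametrizations of elliptic curves by Shimura curves and by classical modular curves}, Proc. Natl. Acad. Sci. USA \textbf{94} (1997), 11110--11114.

\bibitem[Ta]{Ta} S.~Takahashi, \emph{Degrees of parametrizations of elliptic curves by Shimura curves}, J. Number Theory \textbf{90} (2001), 74--88.

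\bibitem[Va]{Va} V.~Vatsal, \emph{Multiplicative subgroups of $J_0(N)$ and applications to elliptic curves}, J. Inst. Math. Jussieu \textbf{4} (2005), 281--316.

\bibitem[Y1]{Y1} H.~Yoo, \emph{Non-optimal levels of a reducible mod $\ell$ modular representation}, Trans. Amer. Math. Soc. \textbf{371} (2019), 3805--3830; arXiv:1409.8342.

\bibitem[Y2]{Y2} H.~Yoo, \emph{On Eisenstein ideals and the cuspidal group of $J_0(N)$}, Israel J. Math. \textbf{214} (2016), 359--377.

\bibitem[Y3]{Y3} H.~Yoo, \emph{The index of an Eisenstein ideal and multiplicity one}, Math. Z. \textbf{282} (2016), 1097--1116.

\end{thebibliography}

\end{document}
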